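\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Lattice modulation spectroscopy of disordered hard-core bosons:\\
validity and failure of perturbation theory in the infrared}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard-core bosons on a random chain absorb energy when the tunneling is modulated. Orso, Iucci, Cazalilla and Giamarchi observed that perturbation theory seems to reproduce this absorption at all frequencies, for weak as well as strong disorder. We prove the first statement away from half filling and disprove the second. The ratio of the exact rate to the Born rate tends to one when the disorder and the frequency go to zero, in any order and at any relative speed. The quadratic law therefore acquires neither logarithms nor a new leading coefficient below the scattering rate, where the states are localized. At strong disorder, the atomic-limit rate must instead be multiplied by $\sqrt{1-4J^2/\omega^2}$, and it vanishes to leading order below twice the tunneling $J$.
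\end{abstract}
\maketitle

\section{Introduction}

Modulating the depth of an optical lattice is a standard way of probing the excitations of cold atoms~\cite{stoferle,iucci}, and it has been used in the search for the Bose glass~\cite{fallani}. The theory for a strongly repulsive gas on a random chain is due to Orso \emph{et al.}~\cite{orso}. Below unit filling they evaluated the absorption to lowest order in the disorder (Born approximation) and to lowest order in the tunneling (atomic limit). Both formulas are quadratic at small frequency $\omega$, and both matched their numerics over the whole spectrum.

As those authors noted, the agreement is surprising. Below the scattering rate $1/\tau$, absorption proceeds through rare resonant pairs of localized states~\cite{mott}, and the conductivity crosses over to the nonperturbative law $\omega^2\ln^2\omega$~\cite{berezinskii}. Whether the modulation spectrum has a similar crossover was not settled in Ref.~\cite{orso}. The general argument given there assumes that a two-energy correlator has a finite, nonzero limit at equal energies. The test of the Born formula used $2000$ sites at a localization length of order $10^5$.

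The closest analytical result concerns the local density of states. Gor'kov, Dorokhov and Prigara~\cite{gdp} found that, in the phase-averaged continuum model of weak disorder, its values at one point and two different energies are uncorrelated. This was carried over to hard-core bosons in Ref.~\cite{demartino}, and the resonant-pair picture was developed further in Refs.~\cite{klp,ivanov}. The modulation spectrum, however, involves correlations between arbitrarily distant points. The continuum limit is also taken at fixed $\omega\tau$, so it does not control $\omega\to0$ on a given lattice. More recently, Citro \emph{et al.}~\cite{citro} obtained an $\omega^2$ law by adding the contributions of single impurities, which leaves out localization. The rigorous infrared estimate of Ref.~\cite{klm} is an upper bound on the conductivity and contains logarithms.

In this paper we determine the weak-disorder spectrum of the lattice model uniformly in $\omega\tau$. After the Jordan-Wigner transformation, the bosons are free fermions with one-particle Hamiltonian
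\begin{equation}
H=JK+V,\qquad (K\psi)(j)=-\psi(j+1)-\psi(j-1),\qquad (V\psi)(j)=\epsilon_j\psi(j).
\end{equation}
We take $\epsilon_j=\lambda v_j$, where the $v_j$ are independent and bounded, with a common probability density of mean zero and variance one. The box distribution on $[-\Delta,\Delta]$ has $\lambda^2=\Delta^2/3$. At zero temperature, filling $0<\nu<1$ and chemical potential $\mu$, a modulation $\delta J\cos\omega t$ deposits the power $M\,\delta J^2F(\omega)$ in $M\to\infty$ sites, where~\cite{orso}
\begin{equation}\label{defF}
F(\omega)=\frac{\pi\omega}{2}\int_{\mu-\omega}^{\mu}S(E,E+\omega)\,dE,\qquad
S(E,E')=\lim_{M\to\infty}\frac1M\sum_{\alpha,\beta}\av{|K_{\alpha\beta}|^2\delta(E-E_\alpha)\delta(E'-E_\beta)}.
\end{equation}
The bar is the disorder average. The limit exists as a measure, independently of boundary conditions, because its moments converge. The Born rate $F_B$ is obtained by setting $S=(\lambda/J)^2\rho_0(E)\rho_0(E')$, with $\rho_0(E)=1/(\pi\sqrt{4J^2-E^2})$ inside the band, and $\mu=E_0\equiv-2J\cos\pi\nu$.

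\medskip\noindent\textbf{Theorem 1.} \emph{Let $\nu\ne1/2$. For every $\kappa>0$ there is $r>0$ such that, for $0<\lambda<r$, the measure $S$ has a density in the region $E\ne E'$, $|E-E_0|<r$, $|E'-E_0|<r$, and this density satisfies}
\begin{equation}\label{thmS}
\left|\frac{J^2S(E,E')}{\lambda^2\rho_0(E_0)^2}-1\right|\le\kappa .
\end{equation}
\emph{Consequently, with no restriction on $\omega/\lambda^2$,}
\begin{equation}\label{thmF}
F(\omega)=\frac{\lambda^2\omega^2}{8\pi J^4\sin^2\pi\nu}\,[1+o(1)]\qquad\text{as }(\lambda,\omega)\to(0,0).
\end{equation}
\emph{Moreover, $\int_0^\omega F\big/\int_0^\omega F_B\to1$ as $\lambda\to0$, uniformly in $0<\omega<\infty$.}

\medskip\noindent\textbf{Theorem 2.} \emph{For the box distribution, as $\Delta\to\infty$ at fixed $J$, $\nu$ and $\omega$,}
\begin{equation}\label{thm2}
\Delta^2\int_0^\omega F(\omega')\,d\omega'\longrightarrow\frac{\pi}{12}\,\big[\max(\omega^2-4J^2,0)\big]^{3/2}.
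\end{equation}

The atomic formula $F=\pi\omega^2/4\Delta^2$ of Ref.~\cite{orso} would give $\pi\omega^3/12$ in Eq.~(\ref{thm2}). It therefore holds only for $\omega\gg J$.

Section~\ref{sec:exact} derives an exact expression for $S$. Sections~\ref{sec:weak} and~\ref{sec:strong} treat weak and strong disorder, and Section~\ref{sec:concl} concludes. The technical estimates are proved in the Appendix. From now on $J=1$.

\section{Energy absorption: an exact transfer formula}\label{sec:exact}

For $E_\alpha\ne E_\beta$ we have $K_{\alpha\beta}=-V_{\alpha\beta}$, so we replace $K$ by $V$ in $S$. We express the result through the joint distribution of two phases, in the tradition of Refs.~\cite{halperin,kunz,lgp}.

\subsection*{Phase variables}

Write a real solution at energy $E=-2\cos k$ on the bond $(j-1,j)$ as
\[
\psi(j-1)=r\sin(\theta-k/2),\qquad \psi(j)=r\sin(\theta+k/2).
\]
Primes refer to a second energy $E'>E$. The pair $x=(\theta,\theta')$ lives on the torus $(\mathbb R/\pi\mathbb Z)^2$. Crossing a site of energy $\epsilon$ maps $x$ to
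\begin{equation}
G_\epsilon x=R^{1/2}g_\epsilon R^{1/2}x .
\end{equation}
Here $R$ is the translation by $(k,k')$, and $g_\epsilon$ adds $\epsilon/\sin k$ to $\cot\theta$ and $\epsilon/\sin k'$ to $\cot\theta'$. The Jacobian of $G_\epsilon$ is $c_\epsilon^2$, where $c_\epsilon$ is the old value of $rr'$ divided by the new one. Define
\begin{equation}
U_\epsilon f=(f/c_\epsilon)\circ G_\epsilon^{-1},\qquad B_m=\av{\epsilon^mU_\epsilon},\qquad
h(x)=\frac{\sin(\theta+k/2)\sin(\theta'+k'/2)}{\sqrt{\sin k\sin k'}},\qquad [f,g]=\int f(-x)g(x)\,dx .
\end{equation}
The operator $U_\epsilon$ is unitary in $L^2$, on periodic functions and on functions that are antiperiodic like $h$. It is symmetric for the form $[\cdot,\cdot]$, because $-G_\epsilon(-x)=G_\epsilon^{-1}x$. Evaluating $\psi(j)\psi'(j)$ on the two bonds that meet at $j$ gives $h(-G_\epsilon x)=c_\epsilon(x)h(x)$.

\subsection*{Sum over pairs of levels}

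We attach to each end of the chain an extra site, with energy $w$ uniform in $[3,4]$ and hopping $J'$ uniform in $[1,2]$. This imposes the boundary condition $\psi(0)/\psi(1)=J'^2/(w-E)$ and its mirror image. The initial phases $x_0$ then have a density $P_0\le C/(E'-E)$. Let $x_j$ be the phases after $j$ sites, $P_j$ their averaged density, and $c_j=c_{\epsilon_j}(x_{j-1})$.

The levels are the zeros of $\psi(M+1)/\psi(M)-J'^2/(w-E)$, with the parameters of the right end. This function is the inverse Green function at site $M$, so its slope at $E_\alpha$ is $-1/\psi_\alpha(M)^2$. Changing variables from the two parameters of the right end to $(E_\alpha,E_\beta)$, we find that their average turns $\sum_{\alpha\beta}|V_{\alpha\beta}|^2\delta(E-E_\alpha)\delta(E'-E_\beta)$ into
\[
P_0(-x_M)\Big(\sum_{j=1}^M\epsilon_jh(x_{j-1})\,c_j\cdots c_M\Big)^2 .
\]
Expand the square and consider the term $i\le j$. Averaging over the sites to the left of $i$ gives $P_{i-1}(x_{i-1})$. By reflection, averaging over those to the right of $j$ gives $P_{M-j}(-x_j)$. The term therefore equals
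\[
[hP_{M-j},B_2\,hP_{j-1}]\quad(i=j),\qquad [hP_{M-j},B_1B_0^{\,j-i-1}B_1\,hP_{i-1}]\quad(i<j).
\]
We divide by $M$ and average over lengths with the probabilities $\eta^2M(1-\eta)^{M-1}$. The result is
\begin{equation}\label{exact}
S_\eta(E,E')=[hP,B_2\,hP]+2[b,Q],
\end{equation}
where
\begin{equation}
P=\eta\sum_{j\ge0}(1-\eta)^jP_j,\qquad b=B_1\,hP,\qquad Q=\cG b,\qquad \cG=\sum_{d\ge1}(1-\eta)^dB_0^{\,d-1}.
\end{equation}
As $\eta\to0$, $S_\eta$ converges weakly to $S$ off the diagonal. We call the two terms of Eq.~(\ref{exact}) local and nonlocal.

If $P^\epsilon$ denotes the image of the density $P$ under $G_\epsilon$, then
\begin{equation}\label{Bm}
(B_m\,hP)(x)=h(-x)\,\av{\epsilon^mP^\epsilon(x)} .
\end{equation}
We also set $\cM_\sigma\Phi=\av{c_\epsilon^\sigma\,\Phi\circ G_\epsilon}$ for $\sigma=0,1$. The operator $\cM_1$ is the adjoint of $B_0$, and $P$ is almost stationary:
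\begin{equation}\label{stat}
\int P\,(\cM_0\Phi-\Phi)=O(\eta\sup|\Phi|).
\end{equation}

\section{Results for weak disorder}\label{sec:weak}

Put $k_0=\pi\nu$ and
\begin{equation}
\Theta=\theta+\theta',\qquad\phi=\theta'-\theta,\qquad\delta=k'-k,\qquad\Gamma=\frac{\lambda^2}{4\sin^2k_0},\qquad s=\frac{\delta}{\Gamma}.
\end{equation}
The parameter $s$ plays the role of $\omega\tau$. The condition $\nu\ne1/2$ ensures that $e^{2ik_0}\ne1$ and $e^{4ik_0}\ne1$.

Take any sequence with $\lambda\to0$, $E,E'\to E_0$ and $\eta\le(\lambda\delta)^4$. We shall show that
\begin{equation}\label{goal}
S_\eta/\lambda^2\to\rho_0(E_0)^2
\end{equation}
along a subsequence. Since the sequence is arbitrary, Eq.~(\ref{thmS}) then holds for $S_\eta$ whenever $\eta\le(\lambda\delta)^4$. Letting $\eta\to0$ on compact sets off the diagonal gives it for $S$. All $O$, $o$ and $\lesssim$ symbols below refer to the sequence, and $\|\cdot\|$ is the $L^2$ norm.

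\subsection*{Scales and uniform estimates}

We may assume that either $s\to0$ (case I) or $s$ has a limit in $(0,\infty]$ (case II). One step changes $\phi$ by $\delta+O(\lambda)(|\sin\phi|+\delta)$, so $\phi$ crosses multiples of $\pi$ only upwards.

In case I, $\phi$ is typically positive and of order $s$. It is small and negative with probability only $O(s)$. The form $[\cdot,\cdot]$ pairs these two regions, so the rare one must be known to relative accuracy. For $0\le\phi<\pi$ we therefore introduce
\begin{equation}
\ell=(\phi+s)(\pi-\phi+s),\qquad W_\beta=\Big(\frac{\phi+s}{\pi-\phi+s}\Big)^{1/2}\Big(\frac\ell s\Big)^\beta ,
\end{equation}
and we rescale functions as
\[
\hat f(\Theta,t)=s\,f(\Theta,st)\quad(t>0),\qquad \hat f(\Theta,t)=f(\Theta,st)\quad(t<0).
\]
The rescaling preserves the form $[\cdot,\cdot]$. In case II we set $\ell=W_\beta=1$ and $\hat f=f$. In both cases $W_\beta(-x)W_{-\beta}(x)=1$, so
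\begin{equation}\label{CS}
|[f,g]|\le\|W_\beta f\|\,\|W_{-\beta}g\| .
\end{equation}

The following two lemmas are proved in the Appendix. The first is a version of the usual averaging over fast phases~\cite{lgp,pf}. It involves the operators
\[
D_0f=\sin^2\!\phi\,f'',\qquad D_1f=\sin\phi\,(f\sin\phi)'',\qquad Y_\sigma f=\sin\phi\,f'+\sigma\cos\phi\,f .
\]

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\Phi=e^{in\Theta}f(\phi)$, and suppose that $\ell^j|f^{(j)}|\lesssim f^*(\phi)$ for each $j\ge0$, everywhere within one step of $\phi$. Then $\cM_\sigma\Phi=\Phi\circ R+O(\lambda^2)f^*$. If $e^{2ink_0}=1$, there is $\Phi^\sharp=\Phi+O(\lambda^2)f^*$ such that}
\begin{equation}\label{aver}
\cM_\sigma\Phi^\sharp-\Phi^\sharp=\Phi\circ R-\Phi+\Gamma e^{in\Theta}\big[D_\sigma-n^2(2+\cos^2\phi)\big]f+o(\lambda^2)f^* .
\end{equation}
\emph{For $n=0$ in case I, the weaker hypothesis $\ell^j|(Y_\sigma f)^{(j)}|+s\ell^{j-1}|f^{(j)}|\lesssim f^*$ suffices.}

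\medskip\noindent\textbf{Lemma 2.} \emph{(a) Starting from $P$, the probability that $\phi$ crosses a multiple of $\pi$ in one step is $(\delta/\pi)[1+o(1)]$.}

\emph{(b) The following bounds hold:}
\begin{equation}\label{bounds}
\int PW_{3/4}\ell^{-1/2}\lesssim1,\quad\|W_{3/4}P\|\lesssim1,\quad\av{\|W_{3/4}(P^\epsilon-P)\|^2}\lesssim\lambda^2,\quad\|W_{3/4}b\|\lesssim\lambda^2,\quad\|W_{-1/2}Q\|\lesssim1 .
\end{equation}

\emph{(c) Along a subsequence, $\hat P$ and $\hat Q$ converge in $L^2$ on bounded sets. The limit of $\hat Q$ is invariant under $\Theta\to\Theta+2k_0$.}

\medskip
Equations (\ref{Bm}), (\ref{CS}) and (\ref{bounds}) give
\begin{equation}\label{two}
S_\eta/\lambda^2=[P,h^2P]+2[b/\lambda^2,Q]+O(\lambda).
\end{equation}
They also show that in case I the region $\ell>Ns$ contributes $O(N^{-1/4})$ to both terms. We can therefore evaluate Eq.~(\ref{two}) using the local limits of the rescaled functions.

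\subsection*{Limiting distribution of the phases}

We first show that the limit of $\hat P$ does not depend on $\Theta$.

Suppose that $s$ stays bounded, and let $y$ be the integral of the limit against $e^{in\Theta}$ at fixed $\phi$ or $t$. Along a subsequence, $(e^{in(k+k')}-1)/\Gamma$ either diverges or tends to an imaginary number $i\vartheta$. If it diverges, Eq.~(\ref{stat}) and the first part of Lemma 1 give $y=0$. Otherwise $e^{2ink_0}=1$, so that $n=0$ or $|n|\ge3$. Equation (\ref{aver}) then gives, in the weak sense,
\begin{align}
(y\sin^2\phi)''-sy'&=[n^2(2+\cos^2\phi)-i\vartheta]\,y&&\text{(case II)},\label{FP2}\\
(t^2y)''-y'&=(3n^2-i\vartheta)\,y&&\text{(case I)}.\label{FP1}
\end{align}
Equation (\ref{FP1}) holds on the whole line for $y_+=y\,1_{t>0}$, by the test functions $f(\phi/s)$. It holds on $t<0$ for $y_-=y\,1_{t<0}$, by the test functions $f(\phi/s)/s$ supported there.

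The degenerate point causes no difficulty. By Eq.~(\ref{FP1}), $(t^2y_+)'-y_+$ is continuous. Solving this first-order relation, and discarding the nonintegrable solution $t^{-2}e^{-1/t}$ on $t<0$, shows that $y_+$ is continuous at $0$ and that $(t^2y_+)'\to0$ there. The same argument applies to Eq.~(\ref{FP2}).

For $|n|\ge3$ we use Kato's inequality, $|z|''\ge\mathrm{Re}(\bar zz''/|z|)$. In case II it gives $(|y|\sin^2\phi)''-s|y|'\ge18|y|$, and integration over the circle yields $y=0$. In case I it gives $(t^2|y_\pm|)''-|y_\pm|'\ge27|y_\pm|$. We test this against $f_+=(1+t^2)^{-1}$ on the line and against $f_-=t^2(1+t^2)^{-2}$ on $t<0$. Both satisfy $t^2f''+f'\le8f$, and the first bound in Eq.~(\ref{bounds}) makes the integrals converge. Hence $y_\pm=0$.

If $s\to\infty$, we use $\Phi=e^{i(n\Theta+m\phi)}$. For each $n$, the ratio $(e^{i[n(k+k')+m\delta]}-1)/\Gamma$ can have a finite limit $i\vartheta$ for at most one $m$. All other Fourier coefficients vanish in the limit. By Eq.~(\ref{aver}), the remaining one is annihilated by the factor $i\vartheta-m^2/2-5n^2/2$. Thus $P$ becomes uniform.

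In every case the limit is $p/\pi$, with $p$ a function of $\phi$ or $t$ alone. In case II with finite $s$, Eq.~(\ref{FP2}) for $n=0$ and the normalization $\int p=1$ give
\begin{equation}\label{pII}
(p\sin^2\phi)'=s\,(p-1/\pi).
\end{equation}

In case I, $p_+$ is normalized, by the first bound in Eq.~(\ref{bounds}). It satisfies $(t^2p_+)'=p_+$ because it vanishes for $t<0$. On the negative side, $p_--(t^2p_-)'$ is a constant. To find it, insert in Eq.~(\ref{stat}) the function $1_{t<0}f(t)/s$, with $f=1$ near $0$ and $f=0$ for large negative $t$. Its smooth part contributes $\Gamma$ times the constant. Its jump contributes $-\delta/\pi s=-\Gamma/\pi$, by Lemma 2(a). The constant is therefore $1/\pi$, and for $t>0$
\begin{equation}\label{pI}
p_+(t)=\frac{e^{-1/t}}{t^2},\qquad p_-(-t)=\frac{e^{1/t}}{\pi t^2}\int_0^te^{-1/u}\,du .
\end{equation}

\subsection*{Local term}

The average of $h^2$ over $\Theta$ tends to $(1+2\cos^2\phi)/(8\sin^2k_0)$. Hence
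\begin{equation}
[P,h^2P]\to\frac{I}{8\pi\sin^2k_0},\qquad I=\int_0^\pi p(\phi)\,p(-\phi)\,(1+2\cos^2\phi)\,d\phi ,
\end{equation}
with $I=6\int_0^\infty p_+(t)p_-(-t)\,dt$ in case I.

Although $p$ depends strongly on $s$, the integral $I$ does not. This is the fact behind the result of Ref.~\cite{gdp}, and it has a short direct proof. For $s=\infty$ it is immediate that $I=2/\pi$.

For finite $s$, set $q=p\sin^2\phi$ and $\tilde q(\phi)=q(-\phi)$. Equation (\ref{pII}) implies $(q\tilde q)'=\pi^{-1}\sin^2\!\phi\,(q+\tilde q)'$. Since $(1+2\cos^2\phi)/\sin^4\phi=-(\cos\phi/\sin^3\phi)'$, two integrations by parts give
\begin{equation}
I=\frac1\pi\int_0^\pi\cot\phi\,(q+\tilde q)'\,d\phi=\frac1\pi\int_0^\pi\frac{q+\tilde q}{\sin^2\phi}\,d\phi=\frac2\pi .
\end{equation}
The boundary terms vanish because $p$ is bounded.

In case I, Eq.~(\ref{pI}) gives
\begin{equation}
I=\frac6\pi\int_0^\infty\frac{dt}{t^4}\int_0^te^{-1/u}du=\frac2\pi\int_0^\infty\frac{e^{-1/u}}{u^3}\,du=\frac2\pi .
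\end{equation}
The local term thus always tends to $1/(4\pi^2\sin^2k_0)=\rho_0(E_0)^2$.

\subsection*{Nonlocal term}

By power counting this term is as large as the local one. Each pair of sites contributes at order $\lambda^4$, and the sum over separations extends to a distance $\lambda^{-2}$ or more. It cancels because of a selection rule.

By Eq.~(\ref{bounds}), $\hat b/\lambda^2$ is bounded in $L^2$. To find its weak limit, we integrate Eq.~(\ref{Bm}) against a smooth function and expand that function to first order in $\epsilon$. Up to a constant factor and a shift of $\Theta$, the limit is
\begin{equation}
\sin\theta\sin\theta'\,\big[\partial_\theta(p\sin^2\theta)+\partial_{\theta'}(p\sin^2\theta')\big]
=\tfrac12\big(\cos\phi\sin\Theta-\tfrac12\sin2\Theta\big)\,(2p\cos\phi+p'\sin\phi).
\end{equation}
In case I one replaces $\cos\phi$ by $1$ and $\sin\phi\,\partial_\phi$ by $t\partial_t$.

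Only the harmonics $e^{\pm i\Theta}$ and $e^{\pm2i\Theta}$ occur. The limit of $\hat Q$ contains none of them, since it is invariant under $\Theta\to\Theta+2k_0$. As $\hat Q$ converges strongly, $[b/\lambda^2,Q]\to0$. This proves Eq.~(\ref{goal}), and hence Eq.~(\ref{thmS}). Since $\mu\to E_0$, Eq.~(\ref{thmF}) follows from Eq.~(\ref{defF}).

\subsection*{Higher frequencies}

For integers $m,n\ge0$,
\[
\lim_{\lambda\to0}\lim_{M\to\infty}\frac{\av{\mathrm{Tr}\,VH^mVH^n}}{M\lambda^2}=(K^m)_{00}(K^n)_{00}.
\]
Therefore $(E'-E)S/\lambda^2$ converges weakly to $(E'-E)\rho_0(E)\rho_0(E')$. It follows that $\lambda^{-2}\int_0^\omega F$ converges to $\lambda^{-2}\int_0^\omega F_B$ for every $\omega\le\infty$. These functions are monotone and the limit is continuous, so their ratio tends to one uniformly on $\omega\ge\omega_0$, for any $\omega_0>0$. Equation (\ref{thmF}) covers $\omega<\omega_0$. This completes the proof of Theorem 1.

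\section{Results for strong disorder}\label{sec:strong}

At large $\Delta$ the absorption comes from resonant pairs of neighboring sites, the simplest case of Mott's picture~\cite{mott}. We measure energies from $\mu=(2\nu-1)\Delta+O(1)$, and keep the operator $K$ in the definition of $S$.

For $|\mathrm{Im}\,z|,|\mathrm{Im}\,z'|\ge3$, expand $M^{-1}\av{\mathrm{Tr}\,K(H-z)^{-1}K(H-z')^{-1}}$ in powers of the hopping. At order $n$ there are at most $n2^n$ terms per site. Each is a closed walk carrying $n$ factors $(\epsilon_j-z)^{-1}$ or $(\epsilon_j-z')^{-1}$. Every factor has modulus at most $1/3$ and mean modulus $O(\Delta^{-1}\ln\Delta)$. Walks that visit three or more sites therefore contribute $O(\Delta^{-3}\ln^3\Delta)$ in total. The remaining walks reproduce exactly the expansion for one isolated dimer per bond.

Consequently $\Delta^2(S-S_{\rm dimer})\to0$ when tested against
\[
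\frac{f(E)\,g(E')}{(E^2+9)(E'^2+9)},
\]
where $f$ and $g$ are constants or finite combinations of resolvents with $|\mathrm{Im}\,z|>3$. The constants bound the weighted masses of these positive measures. The resolvent combinations are dense among continuous functions vanishing at infinity. The convergence thus extends to all continuous test functions of compact support.

A dimer with detuning $d=\epsilon_1-\epsilon_2$ has splitting $\omega=\sqrt{d^2+4}$ and $|K_{+-}|^2=d^2/\omega^2$. The two site energies have density $1/4\Delta^2$. Summing over both signs of $d$, we obtain, for $E'-E=\omega>0$,
\begin{equation}
\Delta^2S\to\begin{cases}\tfrac12\sqrt{1-4/\omega^2},&\omega>2,\\ 0,&\omega<2.\end{cases}
\end{equation}
The limiting measure gives no weight to the boundary of the triangle $E<0<E'<E+\omega$. Integrating $\frac\pi2(E'-E)S$ over this triangle gives Eq.~(\ref{thm2}) and proves Theorem 2. With $J$ restored, the limiting lineshape is $\pi\omega\sqrt{\omega^2-4J^2}/4\Delta^2$ above the threshold $2J$.

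\section{Conclusions}\label{sec:concl}

The two perturbative limits of Ref.~\cite{orso} behave differently in the infrared. At weak disorder the Born formula is asymptotically exact for every value of $\omega\tau$. The local part of the response is fixed by an identity that does not involve $\omega\tau$, and the nonlocal part cancels. Because the estimate is uniform, it also shows that at fixed small disorder $F/\omega^2$ stays between two positive constants down to zero frequency. At strong disorder, level repulsion between neighboring sites removes the leading absorption below $2J$.

We have not obtained a rate of convergence, nor treated intermediate disorder. Theorem 1 also excludes half filling. There the second harmonic of $\Theta$ does not average out, which is the origin of the band-center anomaly~\cite{kw}.

\section{Appendix}

\subsection*{Averaging over the fast phase}

We prove Lemma 1. The kick $g_\epsilon$, together with the factor $c_\epsilon^\sigma$, acts on test functions as $e^{\epsilon X_\sigma}$, where
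\begin{equation}\label{X}
X_\sigma=-\frac1{\sin k}\big[(1-\cos\Theta\cos\phi)\,\partial_\Theta+\sin\Theta\;Y_\sigma\big]+O(\delta).
\end{equation}
The remainder is $\delta$ times a first-order operator with smooth bounded coefficients. Note that $\delta/\ell\to0$ in both cases. Taylor expansion gives
\[
\av{e^{\epsilon X_\sigma}}\,\Phi=\Phi+\tfrac12\lambda^2X_\sigma^2\Phi+O(\lambda^3)f^*,
\]
which proves the first claim.

Averaging the coefficients of $\frac12\lambda^2X_\sigma^2$ over $\Theta$ gives, to leading order,
\[
\Gamma\big[(2+\cos^2\phi)\,\partial_\Theta^2+(Y_\sigma-\cos\phi)Y_\sigma\big],\qquad (Y_\sigma-\cos\phi)Y_\sigma=D_\sigma .
\]
The other terms of order $\lambda^2$ in $\cM_\sigma\Phi$ have the form $\lambda^2e^{i(n+j)\Theta}f_j(\phi)$ with $j=\pm1,\pm2$. They are cancelled, up to $o(\lambda^2)f^*$, by choosing
\[
\Phi^\sharp=\Phi+\lambda^2\sum_j\frac{e^{i(n+j)\Theta}f_j}{1-e^{2ijk_0}} .
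\]
This gives Eq.~(\ref{aver}). For $n=0$, the function $f$ enters these expansions only through $Y_\sigma f$, or through terms carrying a factor $\delta=\Gamma s$. This gives the last claim.

For the functions of $\phi$ used below, $\delta^2f''=o(\lambda^2)f^*$. The right side of Eq.~(\ref{aver}) is then $\Gamma L_\sigma f+o(\lambda^2)f^*$, with $L_\sigma=s\partial_\phi+D_\sigma$.

\subsection*{A smoothing inequality}

The main tool for Lemma 2 is an inequality of Lasota-Yorke type~\cite{ly} that is uniform in $\lambda$ and $s$. Write $\|f\|_w=\int|f|\,\ell^{-1/2}$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $Tf=\av{U_\epsilon(m_\epsilon f)}$, where $0\le m_\epsilon(x)\le1+\epsilon\alpha(x)+C\lambda^2$ and $|\alpha|\le C$. In a norm uniformly equivalent to $\|\cdot\|$,}
\begin{equation}\label{LY}
\|T^3f\|_*^2\le(1-\lambda^2)\|f\|_*^2+C'\lambda^2\|f\|_w^2 .
\end{equation}
\emph{In particular, for $f\in L^2$,}
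\begin{equation}\label{LY2}
\|f\|\lesssim\|f\|_w+\lambda^{-2}\|Tf-f\| .
\end{equation}
\emph{If the right side of Eq.~(\ref{LY2}) is bounded, then $\av{\|U_\epsilon m_\epsilon f-f\|^2}+\|U_0f-f\|^2\lesssim\lambda^2$. Moreover, the sequence $f$, or $\sqrt s\,f(\Theta,st)$ in case I, is then precompact in $L^2$ on bounded sets.}

\medskip\noindent\emph{Step 1: dissipation.} Let $m^0_\epsilon$ be the assumed upper bound on $m_\epsilon$. Choose $C_1$ so that $1+C_1\lambda^2-\av{(m_\epsilon^0)^2}\ge\lambda^2$. By unitarity,
\[
\cD(f)\equiv(1+C_1\lambda^2)\|f\|^2-\|Tf\|^2=\int\big(1+C_1\lambda^2-\av{m_\epsilon^2}\big)|f|^2+\av{\|U_\epsilon m_\epsilon f-Tf\|^2}.
\]
Since $(m^0-m)^2\le(m^0)^2-m^2$, the first term controls $\av{\|(m_\epsilon-1)f\|^2}$. The variance of $U_\epsilon f$ is therefore $O(\cD)$.

Write $U_\epsilon=U_0e^{i\epsilon\mathcal X}$ with $\mathcal X$ self-adjoint. Because $v$ has a density, $1-|\av{e^{iv\xi}}|^2\gtrsim\min(1,\xi^2)$. The spectral theorem now gives
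\begin{equation}\label{inv}
\sup_{|\xi|\le\lambda}\|e^{i\xi\mathcal X}f-f\|^2+\|Tf-U_0f\|^2\lesssim\cD(f).
\end{equation}

\noindent\emph{Step 2: the neighborhood of $\phi=0$.} Here the noise in $\phi$ degenerates, and we use the drift instead. Let $s_*=\min(s,1)$, let $A$ be large, and let $Z$ be the strip $|\phi|\le s_*/A$ modulo $\pi$. Take a smooth cutoff $0\le\chi\le1$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Extend
\[
\zeta=-(s_*/s)\arctan(A\phi/s_*)\,\chi(\phi/s_*)
\]
periodically. The functions $\phi^j\zeta^{(j)}$ are bounded uniformly in $A$, and $s\zeta'\le C-\frac12A\,1_Z$.

By Taylor expansion, $e^\zeta Te^{-\zeta}$ satisfies the hypothesis of the lemma far enough along the sequence, with constants independent of $A$. The bound on its multiplier gains a term $-cA\lambda^21_Z$. We replace $T$ by this operator, which amounts to an equivalent change of norm. Then Eq.~(\ref{inv}) still holds, and in addition
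\begin{equation}\label{zone}
A\lambda^2\|1_Zf\|^2\lesssim\cD(f).
\end{equation}

\noindent\emph{Step 3: the complement of $Z$.} Let $D=\sum_{j=0}^2\cD(T^jf)$. By Eq.~(\ref{inv}), each of the three groups $U_0^{-j}e^{i\xi\mathcal X}U_0^j$, $j=0,1,2$, moves $f$ by $O(\sqrt D)$ for $|\xi|\le\lambda$. By iteration, each moves $f$ by $O(a\sqrt D/\lambda)$ for $|\xi|\le a$, where $a>0$ is fixed. Let $\mathcal A$ be the product of the three groups, averaged over the three parameters with a smooth weight supported in $[-a,a]^3$. Then
\begin{equation}\label{moll}
\|f-\mathcal Af\|\lesssim a\sqrt D/\lambda .
\end{equation}

To leading order, the underlying vector fields are $X_0$ of Eq.~(\ref{X}) with $\Theta$ replaced by $\Theta_j=\Theta+(2j+1)k_0$. The vectors $(1,\cos\Theta_j,\sin\Theta_j)$ are linearly independent because $e^{2ik_0}\ne\pm1$. The fields therefore span $\partial_\Theta$ and $\sin\phi\,\partial_\phi$.

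Outside $Z$ they are thus uniformly smooth and of full rank in the metric $d\Theta^2+d\phi^2/\ell^2$. For $a$ small, depending on $A$, the map from the three parameters to the endpoint of the flow is a uniform submersion. Hence, outside $Z$, the operator $\mathcal A$ acts on $\sqrt\ell f$ through a kernel of bounded range, bounded together with its derivatives in that metric. The $L^2$ and $L^1$ norms of $\sqrt\ell f$ in that metric are, up to constants, $\|f\|$ and $\|f\|_w$. It follows that
\[
\|1_{Z^c}\mathcal Af\|\le C_{A,a}\|f\|_w .
\]

\noindent\emph{Step 4: conclusion.} Combining this bound with Eqs.~(\ref{zone}) and (\ref{moll}) gives
\[
\lambda^2\|f\|^2\le C(A^{-1}+a^2)D+C_{A,a}\lambda^2\|f\|_w^2 .
\]
By the definition of $\cD$, we also have $\|T^3f\|^2\le(1+4C_1\lambda^2)\|f\|^2-D$. Taking $A$ large and then $a$ small gives Eq.~(\ref{LY}). Equation (\ref{LY2}) follows because $\|T^3f-f\|\lesssim\|Tf-f\|$.

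If the right side of Eq.~(\ref{LY2}) is bounded, then $D\lesssim\lambda^2$, both without the factor $e^\zeta$ and, uniformly in $A$, with it. Step 1 gives the two stated bounds. Equations (\ref{zone}) and (\ref{moll}) place the sequence within $O(A^{-1/2}+a)$ of a locally precompact family, for arbitrarily large $A$ and small $a$. This proves Lemma 3.

\subsection*{Crossing probability}

We prove Lemma 2(a). By Sturm's theorem, the number of crossings in $j$ steps differs by $O(1)$ from the number of levels in $(E,E']$ of a chain of $j$ sites. Its mean is $j[\mathcal N(E')-\mathcal N(E)]+O(1)$, where $\mathcal N$ is the integrated density of states. The crossing probability under $P$ is therefore $\mathcal N(E')-\mathcal N(E)+O(\eta)$. We need this difference on arbitrarily small intervals.

Repeat Section~\ref{sec:exact} with a single phase $\theta$, its density $P^{(1)}$, and $h=\sin(\theta+k/2)/\sqrt{\sin k}$. The length-averaged density of states is $[hP^{(1)},B_0\,hP^{(1)}]$.

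Lemma 3 applies on the circle with $\ell=1$ and $m_\epsilon=1/c_\epsilon$. Step 2 is not needed, since the three fields have no common zero. By Eq.~(\ref{LY}), $P^{(1)}$ is bounded in $L^2$, and for $\eta\le\lambda^4$ it is precompact.

Lemma 1 at $\phi=0$ shows that its Fourier coefficients vanish in the limit unless $e^{2ink_0}=1$. In that case they obey $(e^{2ink}-1-3n^2\Gamma)P^{(1)}_n=o(\lambda^2)$, and so vanish for $n\ne0$ as well. Thus $P^{(1)}\to1/\pi$ in $L^2$, and the density of states tends to $1/(2\pi\sin k_0)$ as $(\lambda,E)\to(0,E_0)$. Integrating from $E$ to $E'$ gives $(\delta/\pi)[1+o(1)]$.

\subsection*{Bounds on $P$}

In case I, the weight $W_\beta$ satisfies $\ell^j|W_\beta^{(j)}|\lesssim W_\beta$ on $[0,\pi)$, and it jumps downwards at a crossing. Also $\delta/\ell\lesssim\lambda^2$. The multipliers $(W_\beta\circ G_\epsilon)/W_\beta$ and $(W_\beta\circ G_\epsilon)/(c_\epsilon W_\beta)$ therefore satisfy the hypothesis of Lemma 3. They describe the evolution of $W_\beta Q$ and $W_\beta P$, respectively. In case II the hypothesis is immediate.

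The first bound in Eq.~(\ref{bounds}) is trivial in case II. In case I it reads
\begin{equation}\label{weakP}
\int P\,\frac{(\ell/s)^{3/4}}{\pi-\phi+s}\lesssim1 .
\end{equation}
We use two test functions in Eq.~(\ref{stat}). Lemma 1 is applied to their smooth continuation past $\phi=\pi$, and crossings are counted separately.

For $f=\ell^{3/4}$, differentiation gives $L_0f\le-cf+Cs^{3/4}$. A crossing produces an error $O(\lambda^2s^{3/4})$. Hence $\int Pf\lesssim s^{3/4}$, which is Eq.~(\ref{weakP}) on $\phi<\pi/2$.

For $f=(\phi+s)^2(\pi-\phi+s)^{-1/4}$, we have $f'\gtrsim f/\ell$ and $f''\gtrsim f/\ell^2$, so $L_0f\ge cf$. This growth is balanced by a drop of size $O(s^{-1/4})$, which occurs with probability $O(\delta)$. Hence $\Gamma\int Pf\lesssim\delta s^{-1/4}$, which is Eq.~(\ref{weakP}) on $\phi>\pi/2$.

Iterating Eq.~(\ref{LY}) gives the crude bound $\sup_j\|W_{3/4}P_j\|\lesssim\delta^{-2}$. So $f=W_{3/4}P$ belongs to $L^2$, and $\|Tf-f\|\lesssim\eta\delta^{-2}=o(\lambda^2)$. Lemma 3 now gives the second and third bounds in Eq.~(\ref{bounds}), and the compactness of $\hat P$. The fourth bound follows from $b=h(-x)\,\av{\epsilon(P^\epsilon-P)}$.

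\subsection*{Bounds on $Q$}

For any source $g$ we have $\cG g=(1-\eta)(B_0\cG g+g)$. Hence every bounded $\Phi\ge0$ satisfies
\begin{equation}\label{super}
\int|\cG g|\,(\Phi-\cM_1\Phi)\le\int|g|\,\Phi .
\end{equation}
We take $\Phi=f^\sharp$ with suitable positive functions $f$.

In case II, let $f=1-e\sin2\phi$, where $e=e_0s/(1+s^2)$ and $e_0$ is a small constant. Then
\[
L_1f=-2es-(1-4es)\sin^2\phi+O(e|\sin\phi|)\le-es\le-c .
\]
Equation (\ref{super}) gives $\|Q\|_w\lesssim\lambda^{-2}\|b\|\lesssim1$, and Eq.~(\ref{LY2}) gives $\|Q\|\lesssim1$.

In case I we need two functions. The first is
\[
f_1=\big[s^{-2}\sin^2(\phi+s/2)+625\big]^{-1/4},
\]
which is comparable to $(s/\ell)^{1/2}$. For $|\sin\phi|\gg s$ we have $L_1f_1/f_1=-(1+\sin^2\phi)/4+O(s/|\sin\phi|)$. For bounded $t=\phi/s$, with $u=t+1/2$ and $d=u^2+625$,
\[
\frac{L_1f_1}{f_1}\to-\frac1d\Big(\frac{t^2}2+u^2-\frac{5t^2u^2}{4d}\Big).
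\]
This is bounded above by a negative constant, because $u^2/d<1/5$ for $|t|\le10$ and $u^2>0.9\,t^2$ for $|t|\ge10$. Thus $L_1f_1\le-cf_1$, and Eq.~(\ref{super}) gives
\begin{equation}\label{Q1}
\lambda^2\int|\cG g|\,\ell^{-1/2}\lesssim\int|g|\,\ell^{-1/2}.
\end{equation}

The second function controls the rare region. With $z=(\sin\phi)/s$ and a large constant $\Lambda$, set
\[
f_2=\frac{\chi_2(\phi)}{s}\Big[\frac1{z+\Lambda}-\frac1{2\Lambda(z+1)^{3/2}}\Big],\qquad0\le\phi<\pi .
\]
Here $\chi_2$ is smooth and positive, equal to $(\phi+s)^2$ near $0$ and to $1$ near $\pi$. Then $0<f_2\lesssim1/(\pi-\phi+s)$, and $f_2$ drops at a crossing. In the variable $z$,
\[
L_1f=\cos\phi\,\partial_zf+\cos^2\!\phi\;z\,\partial_z^2(zf)-\sin^2\!\phi\;\partial_z(zf).
\]
With the coefficients evaluated at $\phi=\pi$, this operator acts as
\[
\frac1{z+\Lambda}\mapsto\frac{\Lambda+z-2\Lambda z}{(z+\Lambda)^3}\le\frac{1_{z\le1}}{\Lambda^2},\qquad
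\frac1{(z+1)^{3/2}}\mapsto\frac34\,\frac{(z-1)^2+1}{(z+1)^{7/2}} .
\]
The corrections are $O(\sin^2\phi)(z+1)^{-3/2}$ at fixed $\Lambda$. For $\Lambda$ large we therefore have $L_1f_2\le-cs^{1/2}\ell^{-3/2}$ on a fixed interval ending at $\pi$.

On that interval the last statement of Lemma 1 applies with $f^*=s^{1/2}\ell^{-3/2}$, so the errors are negligible. On the rest of $[0,\pi)$ we may take $f^*=\ell$, and $\cM_1f_2^\sharp-f_2^\sharp=O(\lambda^2\ell)$. Equations (\ref{super}) and (\ref{Q1}) now bound $\|W_{-1/2}\cG g\|_w$. Inserting this bound in Eq.~(\ref{LY2}), and using $\eta\ll\lambda^2$, we obtain
\begin{equation}\label{Q2}
\|W_{-1/2}\cG g\|\lesssim\lambda^{-2}\Big(\|W_{-1/2}g\|+\int\frac{|g|}{\pi-\phi+s}\Big)+\int\ell\,|\cG g| .
\end{equation}

The last term is controlled by symmetry. If $|g|\le\ell$, Eqs.~(\ref{Q1}) and (\ref{Q2}) give $\|W_{-1/2}\cG g\|\lesssim\lambda^{-2}$. Since $\cG$ is symmetric for $[\cdot,\cdot]$,
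\[
\int\ell\,|Q|=\sup_{|g|\le\ell}|[g,\cG b]|=\sup_{|g|\le\ell}|[\cG g,b]|\lesssim\lambda^{-2}\|W_{1/2}b\|\lesssim1 .
\]
Now put $g=b$ in Eq.~(\ref{Q2}). By the Cauchy-Schwarz inequality,
\[
\int\frac{|b|}{\pi-\phi+s}\le\|W_{1/2}b\|\,\|\sqrt s/\ell\|\lesssim\lambda^2 .
\]
Hence both $\|W_{-1/2}Q\|_w$ and $\|W_{-1/2}Q\|$ are bounded.

In both cases, Lemma 3 then gives the compactness of $\hat Q$, together with $\|U_0f-f\|\to0$ for $f=W_{-1/2}Q$. In the rescaled variables, $U_0$ tends to the translation of $\Theta$ by $2k_0$. This completes the proof of Lemma 2.

\end{document}
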